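\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{project}[proposition]{Project}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}

\def\ot{\otimes}
\def\e{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title[Hopf actions in dimension four]
{Non-semisimple Hopf algebra actions on\\
Artin-Schelter regular algebras of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang and Zhang asked for the inner-faithful actions of the
restricted enveloping algebra $U$ of the nonabelian Lie algebra of
dimension two on noetherian Koszul Artin-Schelter regular algebras
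of global dimension four. We determine these actions over an
algebraically closed field of any odd characteristic. Two of the
structure theorems behind the classification hold in all dimensions.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Little is known about actions of non-semisimple Hopf algebras on
Artin-Schelter (AS) regular algebras. Chen, Wang and Zhang
\cite[Theorem 0.5]{CWZ} found all inner-faithful actions of the Hopf
algebra $U$ below on noetherian Koszul AS regular algebras of global
dimension three, and proposed dimension four as
\cite[Project 5.2]{CWZ}. Later work of Crawford, Gaddis and Won
\cite{CGW} treats Taft algebra actions on down-up algebras, again in
dimension three. Here we carry out the project in odd characteristic.

There is no list of four-dimensional regular algebras from which to
start. The recent classification by Ingalls \cite{In} is in
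characteristic zero and is complete when the Nakayama automorphism
has distinct eigenvalues, which never happens in our situation.

Throughout, $\Bbbk$ is algebraically closed of characteristic $p>2$.

\begin{definition}
\label{def0.1}
The Hopf algebra $U$ is generated by primitive elements $u,w$ with
$u^p=0$, $w^p=w$ and $[w,u]=u$. The eigenvalues of $w$ on a module
lie in $\mathbb Z_p=\mathbb Z/(p)$ and are called {\it weights}.
For $1\le l\le p$, the module $M(l,i)$ has a {\it standard basis}
$v,uv,\dots,u^{l-1}v$, where $v$ has weight $i$ and $u^lv=0$.
\end{definition}

The $M(l,i)$ are all the finite dimensional indecomposable modules
\cite[Proposition 1.7]{CWZ}. Actions on a graded algebra $T$ are
always homogeneous, and $V$ denotes $T_1$. If $V$ generates $T$, an
action is inner-faithful exactly when $uV\ne0$, because every nonzero
Hopf ideal of $U$ contains $u$. Adding an element of $\mathbb Z_p$ to
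all weights of $V$ gives another action, which we call a {\it shift}.
We write $\sn{\cdots}$ for linear span.

\begin{theorem}
\label{thm0.2}
Up to shift and equivariant isomorphism, the noetherian Koszul AS
regular algebras $T$ of global dimension four with an inner-faithful
$U$-action are exactly the following.
\begin{enumerate}
\item[(1)]
$V=M(2,0)\oplus M(1,j)\oplus M(1,j')=\Bbbk x\oplus K$, where
$K=\ker u$, $x$ has weight $0$ and $z=ux$. The relations are
$$r=0,\qquad zv=\sigma(v)z,\qquad xv=\sigma(v)x+\delta(v)
\qquad(v\in K).$$
Here $r\in K\ot K$ is a weight vector whose image in
$(K/\Bbbk z)^{\ot2}$ has rank two. The map $\sigma\in GL(K)$ fixes
$z$, preserves weights, and extends to an automorphism of the algebra
$A$ generated by $K$ with the relations $r=0$ and $zv=\sigma(v)z$.
Finally $\delta$ is any weight-preserving $\sigma$-derivation of $A$
of degree one.
\item[(2)]
$V=M(2,0)\oplus M(2,j)$ with standard bases $x,z$ and $y,t$, and the
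relations have one of three forms.
\begin{enumerate}
\item[(2a)]
$zt=qtz$, $xt=qtx$, $zy=qyz$, $yt=ty$, $xz=zx+\phi t^2$, $xy=qyx+L$.
Here $q\ne0$, $L\in\sn{z^2,t^2}$ has weight $j$, $(q-1)L=0$, and
$(2j+1)\phi=(q^2-1)\phi=0$.
\item[(2b)]
$j=1$ and $[z,t]=0$, $[x,z]=\phi t^2$, $[x,t]=\alpha z^2$,
$[z,y]=\beta z^2$, $[y,t]=\gamma zt$,
$[x,y]=(\alpha+\beta)zx+\e t^2$. Here
$\alpha(\alpha-\beta-\gamma)=\phi\alpha=\phi\gamma=3\phi=3\e=0$.
\item[(2c)]
$j=0$ and $[y,t]=0$, $[z,x]=\theta(yz-tx)$, $[x,v]=\eta yv$,
$[z,v]=\eta tv$ for $v\in\{y,t\}$. Here $\eta,\theta\in\Bbbk$.
\end{enumerate}
\item[(3)]
$V=M(3,0)\oplus M(1,j)$ with standard bases $a,b,c$ and $y$. The
relations are
$$\begin{aligned}
{}[a,b]&=G,& [a,c]&=uG,& [b,c]&=u^2G,\\
ya-\lambda ay&=F,\quad& yb-\lambda by&=uF,\quad& yc-\lambda cy&=u^2F,
\end{aligned}$$
where $G$ has weight $1$, $F$ has weight $j$ (either may be zero),
and one of the following holds.
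\begin{enumerate}
\item[(3a)] $\lambda\ne0$, $F=0$, $G=\e c^2+\eta y^2$,
$(\lambda^2-1)\eta=0$.
\item[(3b)] $\lambda=1$, $F\in\sn{bc,c^2}$, $G\in\sn{c^2,cy,y^2}$.
\item[(3c)] $\lambda=1$, $G=0$, $F\in\Bbbk[a,b,c]_2$, $u^3F=0$.
\item[(3d)] $\lambda=1$, $p=3$, $G=\e c^2$, $F\in\sn{ab+ba,c^2,ac}$.
\item[(3e)] $\lambda=1$, $j=0$, $G=\mu by+\e c^2$, $F=\rho y^2$.
\item[(3f)] $\lambda=1$, $j=1$, $G=ay+\e c^2$, $F=0$.
\end{enumerate}
\item[(4)]
$p\ge5$ and $V=M(4,0)$ with standard basis $a,b,c,d$. The elements
$c,d$ are central and $[a,b]=\e d^2$, where $5\e=0$.
\end{enumerate}
\end{theorem}

Part (1), and part (4) for $p\ge7$, come from the next two theorems,
which have no restriction on the dimension.

\begin{theorem}
\label{thm0.3}
Let $U$ act on a noetherian Koszul AS regular domain $T$ so that $u$
has rank one on $V$. Then $T=A[x;\sigma,\delta]$, where $A$ is the
noetherian Koszul AS regular domain generated by $\ker(u|_V)$, $x$
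is a weight vector, and $z=ux\in A_1$ satisfies $zv=\sigma(v)z$ for
all $v\in A$.

Conversely, let $A$ be a noetherian Koszul AS regular domain with a
compatible $\mathbb Z_p$-grading by weights. Let $0\ne z\in A_1$ be
normal of weight $1$, with automorphism $\sigma$, and let $\delta$ be
a weight-preserving $\sigma$-derivation of degree one. Then $uA=0$,
$ux=z$, $wx=0$ define such an action on $A[x;\sigma,\delta]$.
\end{theorem}

\begin{theorem}
\label{thm0.4}
Let $2\le n\le p$, and let $U$ act on a Koszul algebra $T$ with
Hilbert series $(1-s)^{-n}$ so that $V$ is indecomposable. If
$p\ge2n-1$, then $T$ is the commutative polynomial ring. For every
pair with $p<2n-1$ there is such a $T$ which is noetherian, AS regular
and not commutative.
\end{theorem}

An inner-faithful action of a Hopf algebra containing $U$ restricts
to an inner-faithful action of $U$ \cite[Lemma 4.2(3)]{CWZ}. This
gives the following.

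\begin{corollary}
\label{cor0.5}
Theorem {\rm\ref{thm0.2}} lists every noetherian Koszul AS regular
algebra of global dimension four that carries an inner-faithful
action of some Hopf algebra having $U$ as a Hopf subalgebra.
\end{corollary}

\begin{remark}
\label{rem0.6}
\begin{enumerate}
\item[(1)]
Unlike \cite{CWZ}, we do not cover $p=2$; see Section \ref{sec5}.
\item[(2)]
The families overlap. In Theorem \ref{thm0.2}(1), the possible
$\delta$ are the solutions of a finite linear system, for which we
do not give normal forms.
\item[(3)]
Many of the algebras are familiar. For example, (3f) with $\e=0$ is
homogenized $\mathfrak{sl}_2$ \cite{LS}. The point of the theorem is
that there are no others.
\item[(4)]
The plan of studying the relation space as a $U$-module, together
with the domain property and overlap ambiguities, is taken from
\cite{CWZ}. Ore extensions attached to a rank one nilpotent
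derivation also occur in the work of Beck and Lecoutre \cite{BL},
where a pair of derivations is used to deform a polynomial ring.
\end{enumerate}
\end{remark}

Section \ref{sec1} collects four lemmas on Koszul algebras. Section
\ref{sec2} proves Theorems \ref{thm0.3} and \ref{thm0.4}. Sections
\ref{sec3} and \ref{sec4} treat the two remaining shapes of $V$ and
finish the proof of Theorem \ref{thm0.2}. Section \ref{sec5}
describes what is left open.

\section{Preliminaries}
\label{sec1}

\begin{convention}
\label{con1.1}
For a Koszul algebra $T$, let $R\subseteq V\ot V$ be the relation
space, $E$ the Koszul dual, and $R_i=E_i^*\subseteq V^{\ot i}$. Thus
$R_3=(R\ot V)\cap(V\ot R)$. We often omit $\ot$. The weight $i$ part
of a module $N$ is $N[i]$. An {\it invariant} is an element killed
by $u$; it may have any weight.
\end{convention}

We use the standard fact that noetherian Koszul AS regular algebras
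are closed under graded Ore extensions by a variable of degree one.
Likewise, if $z\in T_1$ is normal and regular, then $T$ belongs to
this class if and only if $T/(z)$ does.

\begin{lemma}
\label{lem1.2}
Let $U$ act on a noetherian Koszul AS regular algebra $T$ of global
dimension four.
\begin{enumerate}
\item[(1)]
$T$ is a domain with Hilbert series $(1-s)^{-4}$, and $\dim R=6$.
\item[(2)]
$R_4$ is spanned by an invariant $\omega$, of weight $h$ say, and
contraction with $\omega$ gives $R_{4-i}\cong R_i^*\ot M(1,h)$.
There is $\nu\in GL(V)$ commuting with $U$ such that $\omega$ is
fixed by $v_1v_2v_3v_4\mapsto\nu(v_4)v_1v_2v_3$.
\item[(3)]
$R$ contains no tensor of rank one. If $B\subseteq V$ has dimension
two, then $\dim R\cap(B\ot B)\le1$.
\item[(4)]
If $K\subseteq V$ has dimension three, then $\dim R\cap(K\ot K)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) See \cite[Theorem 3.9]{ATV} and
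\cite[Lemmas 1.2, 1.3 and Proposition 1.4]{LPWZ}.

(2) This expresses that $E$ is Frobenius
\cite[Proposition 5.10]{Sm}; see also \cite{DV}. Applying $u$ and $w$
to the identity defining $\nu$ gives $[u,\nu]=[w,\nu]=0$ by
nondegeneracy.

(3) $T$ is a domain, and a pencil of $2\times2$ matrices has a
singular member.

(4) Let $\xi\in E_1$ have kernel $K$. If the assertion fails, then
$\xi E_1+E_1\xi$ has dimension at most two. The dimension of
$\xi E_1$ is the rank of the nonzero tensor
$(\xi\ot1)\omega\in V\ot R$. This tensor lies in $R\ot V$ as well, so
by (3) its rank is not one. The same applies to $E_1\xi$. Hence
$\xi E_1=E_1\xi$ has dimension two, and $I=\{e\mid\xi e=0\}$ is a
two-sided ideal. Both $\dim\xi E_2$ and $\dim E_1\xi$ equal the rank
of the pairing $(e,e')\mapsto e\xi e'$ on $E_1\times E_2$. So $I_1$
and $I_2$ have codimension two. Now
$I_2^\perp\subseteq R\cap(I_1^\perp\ot I_1^\perp)$ contradicts (3).
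\end{proof}

The next lemma is related to the duality between point modules and
co-point modules \cite{Sm,Mo}.

\begin{lemma}
\label{lem1.3}
Let $T$ be noetherian and Koszul, and let $0\ne\xi\in E_1$ satisfy
$\xi^2=0$. Then multiplication by $\xi$, on either side, makes $E$ an
exact complex.
\end{lemma}

\begin{proof}
The rule $v\mapsto\xi(v)s$ defines a surjection $T\to\Bbbk[s]$. Each
graded space $\operatorname{Tor}^T_i(\Bbbk,\Bbbk[s])$ is finite
dimensional, so $s$ acts nilpotently on it and $s-1$ acts invertibly.
Therefore $\operatorname{Tor}^T_*(\Bbbk,\Bbbk[s]/(s-1))=0$. By the
Koszul resolution, this is the homology of the dual of one of the two
complexes. The other is symmetric.
\end{proof}

Sums of roots of unity are applied to trace series in \cite{KKZ}. We
use the same idea for the weight grading.

\begin{lemma}
\label{lem1.4}
Let $U$ act on a Koszul algebra $T$ with Hilbert series $(1-s)^{-n}$,
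where $n<p$. Then $R_i$ and $\Lambda^iV$ have the same weights with
the same multiplicities.
\end{lemma}

\begin{proof}
For a primitive $p$th root of unity $\zeta\in\mathbb C$ put
$\chi(N)=\sum_i\dim N[i]\,\zeta^i$. Write
$$D(s)=\sum_i(-1)^i\chi(R_i)s^i=\prod_{k=1}^n(1-\lambda_ks).$$
The $\lambda_k$ are nonzero algebraic integers. The coefficients of
$1/D(s)=\sum\chi(T_m)s^m$ grow polynomially for each choice of
$\zeta$, so all conjugates of $\lambda_k$ have absolute value at most
one. By Kronecker's theorem the $\lambda_k$ are roots of unity. Their
orders are powers of $p$, since $D\equiv(1-s)^n$ modulo a prime over
$p$.

If $i_1,\dots,i_n$ are the weights of $V$, then
$\sum\lambda_k=\sum\zeta^{i_k}$. An integer relation among roots of
unity of $p$-power order has coefficients that are constant on cosets
of the subgroup of order $p$. As $n<p$, the multisets $\{\lambda_k\}$
and $\{\zeta^{i_k}\}$ coincide. Thus $\chi(R_i)=\chi(\Lambda^iV)$.
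The dimensions also agree, and the lemma follows.
\end{proof}

Fix a basis of $V$ of weight vectors and a monomial order. A word is
{\it normal} if it contains no leading word of an element of $R$. An
{\it overlap} is a word $v_1v_2v_3$ for which $v_1v_2$ and $v_2v_3$
are both such leading words. The leading word of a nonzero element
of $R_3$ is an overlap. We need the following part of the Diamond
lemma \cite{Be}.

\begin{lemma}
\label{lem1.5}
Let $m$ be a word of length three, and let $S$ be the span of the
words $\le m$ with the same length and weight. Suppose that every
overlap in $S$ is the leading word of an element of $R_3$. Then
$(RV\cap S)+(VR\cap S)$ contains no nonzero combination of normal
words.
\end{lemma}

\begin{proof}
The dimension of $R_3\cap S$ is the number of overlaps in $S$. So the
dimension of the sum is the number of non-normal words in $S$. Each
of these is the leading word of an element of the sum.
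\end{proof}

\section{$U$-actions in arbitrary dimension}
\label{sec2}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Write $V=\Bbbk x\oplus K$ with $K=\ker u$ and $x$ a weight vector.
Let $z=ux\in K$, and let $\xi\in E_1$ vanish on $K$ with $\xi(x)=1$.
As $u^2(x^2)=2z^2$, no relation contains $x^2$; that is, $\xi^2=0$.
Thus each $f\in R$ has the form
$$f=xv-v'x+f_0,\qquad v,v'\in K,\quad f_0\in K\ot K.$$
By Lemma \ref{lem1.3}, the left and right annihilators of $\xi$ in
$E_1$ equal $\Bbbk\xi$. Hence $f\mapsto v$ and $f\mapsto v'$ map $R$
onto $K$. The relation $uf$ reads $zv=v'z$. Since $T$ is a domain,
both maps have kernel $R'=R\cap(K\ot K)$, and $v'=\sigma(v)$ for some
$\sigma\in GL(K)$. It follows that $\xi E_1=E_1\xi$.

Let $A$ be the quadratic algebra on $K$ with relations $R'$. Its
quadratic dual is $E/(\xi)$, which by Lemma \ref{lem1.3} has the
linear free resolution $\cdots\to E\to E$ with all maps given by
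$\xi$. A quotient algebra of a Koszul algebra that has a linear free
resolution as a module is Koszul \cite[Chapter 2, Section 5]{PP}. So
$A$ is Koszul. The module $E/(\xi)\cong\xi E$ has simple socle because
$E$ does. Hence $E/(\xi)$ is Frobenius, and $A$ is AS Gorenstein of
finite global dimension \cite[Proposition 5.10]{Sm}.

From $H_E=(1+s)H_{E/(\xi)}$ we get $H_T=H_A/(1-s)$. The relations show
that $A\ot\Bbbk[x]\to T$ is onto, so it is bijective. Thus $A$ is a
domain of polynomial growth in which $z$ is normal, $\sigma$ extends
to conjugation by $z$, and $T=A[x;\sigma,\delta]$. Since $T$ is free
over $A$ on both sides, $A$ is noetherian.

For the converse, $u$ sends $xv-\sigma(v)x-\delta(v)$ to
$zv-\sigma(v)z$. So the relation space is a $U$-submodule of $V\ot V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
We may take $V=M(n,0)$. Let $p\ge2n-1$. By \cite[Theorem 0.2]{CWZ},
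$$V\ot V=\bigoplus_{m=0}^{n-1}N_m,\qquad N_m\cong M(2n-1-2m,m).$$
The weights $0,\dots,2n-2$ are distinct in $\mathbb Z_p$. Hence the
kernel of $u^{2n-1-2m}$ on $(V\ot V)[m]$ is the line generating
$N_m$. For odd $m\le n-1$, Lemma \ref{lem1.4} gives
$$\dim R[m]=(m+1)/2>(m-1)/2=\dim R[2n-1-m].$$
So $R$ contains $\bigoplus_{m\text{ odd}}N_m$, and equals it because
both have dimension $\binom n2$. The same argument applies to the
polynomial ring, so $R=\Lambda^2V$.

Now let $n\le p\le2n-3$, and let $x_0,\dots,x_{n-1}$ be the standard
basis. Put $Q=\sum_{i+k=p+1}(-1)^ix_ix_k$ in the polynomial ring. Only
indices $\ge2$ occur. The sum $uQ$ telescopes to zero, $Q$ has weight
$1$, and $Q\ne0$ since it contains $x_{(p+1)/2}^2$. Let
$x_2,\dots,x_{n-1}$ be central and set $[x_0,x_1]=Q$. These relations
span a $U$-module and define a noncommutative Ore extension of
$\Bbbk[x_1,\dots,x_{n-1}]$.
\end{proof}

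For $n=4$ only one prime is left.

\begin{lemma}
\label{lem2.1}
In the setting of Lemma {\rm\ref{lem1.2}}, let $p=5$ and $V=M(4,0)$.
Then $T$ is as in Theorem {\rm\ref{thm0.2}(4)}.
\end{lemma}

\begin{proof}
By \cite[Theorem 0.2]{CWZ},
$V\ot V\cong M(1,3)\oplus M(5,0)\oplus M(5,1)\oplus M(5,2)$. The
invariants of weights $3$ and $1$ are spanned by $g=ad-bc+cb-da$ and
$d^2$. There are none of weight $2$, and $g\notin u(V\ot V)$.

By Lemma \ref{lem1.4}, $h=1$ and $R$ has weights $1,2,3,3,4,0$. In
particular $u:R[3]\to R[4]$ has a kernel, so $g\in R$. Let
$f=\alpha ab+\beta ba-\e d^2$ span $R[1]$. Then
$(\alpha,\beta)\ne(0,0)$, and $u^3f\ne0$ by the description of the
invariants. Under Lemma \ref{lem1.2}(2), the transpose of
$u^3:R[1]\to R[4]$ is $-u^3:R[2]\to R[0]$. Thus $u^4f\ne0$ and
$R=Uf\oplus\Bbbk g$. Now $u^4f=(\alpha-\beta)[c,d]$, so
$\alpha\ne\beta$.

By Lemma \ref{lem1.4} there is a nonzero element of $R_3[3]$. Write
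it as
\begin{multline*}
Afc+B(uf)b+(Cu^2f+Dg)a+N[c,d]d\\
=A'cf+B'b(uf)+a(C'u^2f+D'g)+N'd[c,d]
\end{multline*}
with scalar coefficients. Suppose $\alpha+\beta\ne0$. The words $daa$,
$aad$, $ada$, $bbb$ give $D=C\beta$, $D'=-C'\alpha$, $C=C'$, $B=B'$.
Then $acb$ and $bca$ give $B\alpha=2C\beta$ and $B\beta=2C\alpha$,
so $B=C=0$. Next $abc$ and $bac$ give $A=0$. We are left with
$[c,d]d\in V\ot R$, which forces $d^2\in R$. This contradiction shows
$\beta=-\alpha$, and $Uf\oplus\Bbbk g$ is the stated relation space.
\end{proof}

\section{$U$-actions with $V=M(2,0)\oplus M(2,j)$}
\label{sec3}

In this section and the next, $T$ is as in Lemma \ref{lem1.2}. Put
$X=\sn{x,y}$ and $Z=\sn{z,t}$, and identify each with
$W=\sn{e_1,e_2}$. For $v\in W\ot W$, let $v_{XZ}$ be its copy in
$X\ot Z$, and so on. The {\it top part} of a relation is its component
of highest degree in $X$. Equation \eqref{E3.1.1} below is familiar
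from Gurevich's symmetries of rank two \cite{Gu}.

\begin{lemma}
\label{lem3.1}
In suitable standard bases, the top parts of the relations span the
relation space of {\rm(2a)} with $\phi=0$ and $L=0$, or else $j=0$
and they span that of {\rm(2c)}.
\end{lemma}

\begin{proof}
Some relation has a nonzero component $r_{XX}$, since $T/(Z)$ is not
free. Applying $u^2$ gives $r_{ZZ}\in R$. By Lemma \ref{lem1.2}(3),
$r$ has rank two and is unique up to a scalar. So the top parts of
degree one in $X$ span a four-dimensional subspace $R'$ of $XZ+ZX$.

The map $u$ is injective on tensors in $V^{\ot4}$ of degree four in
$X$. It is also injective in degree three: if $v_i\in W^{\ot4}$ is
the component with $Z$ in position $i$, the equations are
$v_i+v_k=0$ for all $i\ne k$. Hence $\omega$ has degree at most two
in $X$. Since $\omega\in R\ot R$ is nondegenerate, its $XXZZ$
component is a nonzero multiple of $r\ot r$. As $\nu Z=Z$, Lemma
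\ref{lem1.2}(2) shows that the $XZZX$ component is a product of two
rank two tensors, in positions $(2,3)$ and $(1,4)$. This has rank four
in $XZ\ot ZX$. Contracting the last two factors, we see that $R'$
projects onto $XZ$.

Therefore $R'=\{v_{XZ}-\tau(v)_{ZX}\}$ for an endomorphism $\tau$ of
$W\ot W$. Applying $u$ shows that $\pi=1-\tau$ has the form
$\pi(v)=\psi(v)r$. Moreover $\psi(r)=2$, because
$r_{XZ}+r_{ZX}\in R'$.

Let $B$ be the algebra on $W$ with the one relation $r$; its Hilbert
series is $(1-s)^{-2}$. Filter $T$ by degree in $X$. Multiplication
$B\ot B\to\operatorname{gr}T$, with $Z$ on the left and $X$ on the
right, is onto and hence bijective. Moving an element of $X$ through
$r_{ZZ}$ shows that, for $e\in W$,
$$\tau_{23}\tau_{12}(e\ot r)
=-e\ot r-\pi_{12}(e\ot r)+\pi_{23}\pi_{12}(e\ot r)$$
lies in $r\ot W$. Since $(r\ot W)\cap(W\ot r)=0$, we get
$\pi_{23}\pi_{12}(e\ot r)=e\ot r$. In terms of $2\times2$ matrices,
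\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\psi\,r\,\psi^{\mathsf T}r^{\mathsf T}=1.
\end{equation}
So $N=r^{\mathsf T}\psi$ satisfies $NrN^{\mathsf T}=r$ and
$\operatorname{tr}N=2$. If $\det N=-1$, then $r$ is symmetric and $N$
is a reflection, of trace zero. Hence $\det N=1$ and $N$ is unipotent.

If $j\ne0$, weights force $r$ and $\psi$ to be antidiagonal, so $N=1$.
If $j=0$, we may choose any basis of $W$. In either case we reach one
of the forms
$$r=e_1e_2-qe_2e_1,\ N=1;\qquad\qquad
r=e_1e_2-e_2e_1-\eta e_2^2,\
N=\begin{pmatrix}1&0\\ \theta+\eta&1\end{pmatrix}.$$
Then $\psi$ is
$\left(\begin{smallmatrix}0&1\\-q^{-1}&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}\theta&1\\-1&0\end{smallmatrix}\right)$
respectively, which gives the stated relations.
\end{proof}

\begin{proposition}
\label{pro3.2}
If $V=M(2,0)\oplus M(2,j)$, then $T$ is as in Theorem
{\rm\ref{thm0.2}(2)}.
\end{proposition}

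\begin{proof}
If $j=0$, the spaces $XX$, $XZ+ZX$ and $ZZ$ have different weights,
and Lemma \ref{lem3.1} suffices. Let $j\ne0$. Interchanging the two
summands and shifting replaces $j$ by $-j$, so we may assume $j\ne-1$
and $2j\ne1$. Lemma \ref{lem3.1} and a comparison of weights give
$$\begin{aligned}
zt&=qtz,& xz&=zx+\phi t^2,& yt&=ty+\gamma zt,\\
xt&=qtx+\alpha z^2,\quad& zy&=qyz+\beta z^2,\quad& xy&=qyx+\mu zx+L.
\end{aligned}$$
Here $(2j+1)\phi=0$, $L\in\sn{z^2,t^2}$ has weight $j$, and
$\alpha,\beta,\gamma,\mu$ vanish unless $j=1$. Applying $u$ to the
last relation gives $\mu=\alpha+\beta$.

Suppose $q\ne1$. Moving $x$ and $y$ through $zt-qtz$ gives
$$\alpha(1-q)z^3+\phi(1-q^2)t^3=0,\qquad
(1-q)(\gamma+q^{-1}\beta)z^2t=0.$$
When $j=1$, we may add a multiple of $z$ to $y$ to make $\beta=0$. So
in all cases $\alpha=\beta=\gamma=\phi(1-q^2)=0$. Moving $x$ through
$zy-qyz$ now gives $zL=qLz$, whence $L=0$. This is (2a).

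Suppose $q=1$. If $j\ne1$ we have (2a). If $j=1$, then $L=\e t^2$ and
$3\e=3\phi=0$. Commutators with $x$ and $y$ act on $\Bbbk[z,t]$ as
$$D_x=\phi t^2\partial_z+\alpha z^2\partial_t,\qquad
D_y=-\beta z^2\partial_z+\gamma zt\,\partial_t.$$
The last relation requires $[D_x,D_y]=(\alpha+\beta)zD_x$. Evaluation
on $t$ gives $\phi\gamma=\alpha(\alpha-\beta-\gamma)=0$, and
evaluation on $z$ gives $\phi(\alpha+3\beta+2\gamma)=0$. These are
equivalent to the conditions in (2b).
\end{proof}

\section{$U$-actions with $V=M(3,0)\oplus M(1,j)$}
\label{sec4}

Put $P=\sn{c,y}$ and $\Omega=ac+ca-b^2$. The space of invariants in
$V\ot V$ is $(P\ot P)\oplus\sn{\Omega,[b,c]}$. By Lemma
\ref{lem1.2}(2), the invariants in $R_3$ have a basis of two elements,
of weights $h$ and $h-j$. We also note that
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
R\text{ does not contain all three of }\Omega,\ [a,c],\ [b,c].
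\end{equation}
Indeed, otherwise $2[a,b]c=[b^2,b]=0$ in $T$. Then $[a,b]$ is a fourth
relation among $a,b,c$, contrary to Lemma \ref{lem1.2}(4).

\begin{lemma}
\label{lem4.1}
One of the following holds.
\begin{enumerate}
\item[(1)]
$R$ is a sum of two indecomposable modules of dimension three.
\item[(2)]
$p=3$, $j=2$ and $R=Uf\oplus Ug\oplus\Bbbk[b,c]$, where $f$ has weight
$2$, $0\ne u^2f\in P\ot P$, and $g\in ab+ba+P\ot P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero submodule of $u^3(V\ot V)\subseteq\sn{bc+cb,c^2}$
contains $c^2$, so $u^3R=0$. By Lemma \ref{lem1.2}(3), the socle of
$R$ has dimension at most three. If (1) fails, the dimension is three
and the summands have lengths $(3,2,1)$ or $(2,2,2)$. A weight vector
of rank two in $P\ot P$ has weight $j+2$, so the socle has weights
$2$, $3$, $j+2$.

We use $R\cong R^*\ot M(1,h)$ to show that $2j=1$. For lengths
$(3,2,1)$ each summand is self-dual, so the respective socle weights
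are $m+1$, $m+\frac12$, $m$, with $m=h/2$. If $p\ge5$, this forces
$m=2$ and $2j=1$. If $p=3$, the weights are distinct, so again $2j=1$.
For lengths $(2,2,2)$ we need $p=3$, since otherwise
$\Omega\notin u(V\ot V)+P\ot P$. The multiset $\{2,0,j+2\}$ is then
stable under a reflection of $\mathbb Z_3$, which forces $j=2$.

Now $P\ot P$ has no weight equal to $2$ or $3$, so $\Omega$ and
$[b,c]$ lie in $R$. If $[b,c]\in uR$, then $[a,c]\in R$, contrary to
\eqref{E4.0.1}. So the lengths are $(3,2,1)$ and $m=3$. The weight $2$
of $\Omega$ must be $m+\frac12$. Thus $p=3$ and
$\Omega=u(ab+ba)$ is the socle of the summand of length two. This
gives (2).
\end{proof}

\begin{lemma}
\label{lem4.2}
If $a^2$ occurs in a relation, then $p=3$, $j=0$ and $T$ is as in
{\rm(3c)}.
\end{lemma}

\begin{proof}
As $u^4(a^2)=6c^2$, we have $p=3$. By Lemma \ref{lem4.1},
$R=Uf\oplus Ug$ with summands of dimension three. Here $f$ has weight
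$0$ and contains $a^2$ with coefficient $1$, while $g$ is a weight
vector not containing $a^2$. Note that $u^2(a^2)=\Omega$.

We shall use two facts. First,
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
a^2+\beta(bc+cb)\notin R\quad\text{for all }\beta\in\Bbbk.
\end{equation}
Indeed, if $\kappa^3=2\beta$, then
$1+\kappa u+\frac12\kappa^2u^2$ sends this element to
$(a+\kappa b+\frac12\kappa^2c)^2$. Second, if
$f=a^2+\beta bc+\beta'cb+e$ with $e\in P\ot P$, then in $V^{\ot3}$
\begin{equation}
\label{E4.2.2}\tag{E4.2.2}
u^2(fa-af)=(\beta'-\beta)(bc^2+cbc+c^2b)+ec-ce.
\end{equation}

\smallskip
{\it Case 1: $u^2g\in P\ot P$.} This element lies in
$\sn{c^2,cy,yc}$ and has rank two. So $g=ya-\lambda ay-F$ with
$\lambda\ne0$. Adjusting $g$ by $Uf$ and $f$ by $Ug$, we may assume
$f=a^2+\beta bc+\beta'cb+f'$, with $F$ and $f'$ as follows:
$$\begin{array}{c|c|c}
j&F&f'\\ \hline
0&\rho y^2+\alpha bc+\alpha'cb&\gamma ay+\gamma'y^2\\
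1&\rho c^2&\gamma cy\\
2&\alpha ac+\alpha'ca&\gamma by
\end{array}$$
The element $y$ is not normal, for any choice of standard bases.
Otherwise $T/(y)$ would be regular of dimension three, generated by
$M(3,0)$, with $a^2$ occurring in a relation. There is no such algebra
\cite[Theorem 0.5(1,2)]{CWZ}.

Give $a,b,c,y$ the auxiliary degrees $3,2,1,2$. Order words by this
degree and then lexicographically with $a>b>c>y$. The leading words
of $R$ are $aa,ab,ac,ay,by,cy$, and the overlaps are
$$aaa>aab>aay>aac>aby>acy.$$
An invariant contains none of $aaa,aab,aay,aby$: their coefficients
reappear after applying $u$ as those of $aab,aac,aby,acy$. Hence $aac$
and $acy$ are leading words of invariants in $R_3$. Lemma
\ref{lem1.5} therefore applies to $m=acy$, and when $j=0$ it also
applies to $m=aac$.

Move $y$ to the right in $y(u^2f)$ and subtract $\lambda^2(u^2f)y$.
The result is
$$D=Fc+\lambda cF+\lambda a(u^2F)+(u^2F)a-(uF)b-\lambda b(uF),$$
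with the extra term $\gamma(\lambda-\lambda^2)cy^2$ when $j=0$. Only
words $\le acy$ are involved, so $D$ reduces to zero.

Let $j=2$. Then
$$D=\alpha'c\Omega+\lambda\alpha\Omega c
+(\alpha+\lambda\alpha')(ac^2-bcb+c^2a).$$
The last bracket reduces to $b^2c-cb^2-bcb+2c^2a\ne0$. So
$\alpha=-\lambda\alpha'$, and $y-\alpha'c$ is normal, a contradiction.

Let $j=1$. Then $\rho\ne0$ because $y$ is not normal, and
$D=\rho(1+\lambda)c^3$ gives $\lambda=-1$. Moving $y$ through $uf$
gives $c^2b=bc^2$ in $T$. Now \eqref{E4.2.2} says
$c\,((\beta'-\beta)[b,c]-\gamma yc)=0$ in $T$. Thus $\beta=\beta'$ and
$\gamma=0$, contrary to \eqref{E4.2.1}.

Let $j=0$. The coefficients of $cbc$, $bc^2$ and $y^2c$ in the
reduction of $D$ give
$$\alpha'=-\lambda\alpha,\qquad\alpha(1+\lambda)^2=0,\qquad
\rho(1+\lambda)+\gamma(1-\lambda)=0.$$
As $y$ is not normal, $\alpha\ne0$. So $\lambda=-1$, $\alpha=\alpha'$
and $\gamma=0$. Lemma \ref{lem1.5} and \eqref{E4.2.2} give
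$\beta=\beta'$. Choose $\kappa$ with $\kappa^2=\gamma'-\kappa\rho$.
Then
$$f+\kappa g=(a+\kappa y)^2+(\beta-\kappa\alpha)(bc+cb).$$
This contradicts \eqref{E4.2.1} for the standard basis
$a+\kappa y,b,c$. So Case 1 does not occur.

\smallskip
{\it Case 2: $u^2g\notin P\ot P$.} Then $g$ has weight $1$, and
self-duality of $R$ gives $h=0$. Subtracting a multiple of $uf$, we
may take $g=[a,b]+\e c^2+(\text{terms containing }y)$.

If $j=2$, then $ug=[a,c]$, $u^2g=[b,c]$ and $u^2f=\Omega$, contrary
to \eqref{E4.0.1}.

Let $j=1$. Subtracting a multiple of $u^2g$, we may take
$f=a^2+\beta(bc+cb)+e$ with $e\in\sn{cy,yc}$. A nonzero invariant of
weight $h-j=2$ in $R_3$ has the form
$$Au^2(fa)+C(u^2g)c=A'u^2(af)+C'c(u^2g).$$
The word $aac$ gives $A=A'$. By \eqref{E4.2.2}, the words $bcc$ and
$ccb$ give $C=C'=0$. Hence $ec=ce$ as tensors, so $e=0$. This
contradicts \eqref{E4.2.1}.

Thus $j=0$, $u^2g=[b,c]$, and we may write
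$$f=a^2+\beta bc+\gamma ay+\gamma'ya+\rho y^2,\qquad
g=[a,b]+\e c^2+\mu by+\mu'yb.$$
All invariants in $R_3$ have weight $0$, so they have the form
\begin{multline*}
A\big((uf)c-(u^2f)b\big)+Bu^2(ga)+C[b,c]y\\
=A'\big(c(uf)-b(u^2f)\big)+B'u^2(ag)+C'y[b,c].
\end{multline*}
They form a plane and $[b,c]y\notin V\ot R$, so every pair $(A,B)$
occurs. The words $bbb$ and $abc$ give $A'=A$ and $B'=A+B$. Then $ccc$
and $byc$ give $\e=0$, $\mu'=-\mu$ and $\gamma+\gamma'=\mu$. Replacing
$a$ by $a-\mu y$, we may assume $\mu=0$, and hence $\gamma'=-\gamma$.
Now $a,b,c$ commute, and $\gamma\ne0$ by \eqref{E4.0.1}. After
rescaling $y$,
$$[y,a]=a^2+\beta bc+\rho y^2,\qquad[y,b]=2ab+\beta c^2,\qquad
[y,c]=\Omega.$$

Suppose $\rho\ne0$, and use the lexicographic order with $y>a>b>c$.
The leading words are $yy,yb,yc,ab,ac,bc$. The only overlap of weight
$2$ is $yyc$, and $R_3[2]\ne0$. By Lemma \ref{lem1.5}, the normal
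words of length three and weight $2$ are independent in $T$. But
$0=[y,[a,c]]=\rho(y\Omega+\Omega y)$, and the reduction of the right
side contains $2\rho\,cya$. Therefore $\rho=0$, which is (3c).
\end{proof}

\begin{lemma}
\label{lem4.3}
If $a^2$ occurs in no relation and $j\ne1$, then $T$ is as in one of
{\rm(3a)--(3e)}.
\end{lemma}

\begin{proof}
In Lemma \ref{lem4.1}(1), the socle of $R$ lies in
$\sn{[b,c],c^2,cy,yc}$, so it meets $P\ot P$ in a line. Thus in both
cases of that lemma, $R$ contains elements
$$f=ya-\lambda ay-F,\qquad g=\alpha ab+\beta ba-G$$
of weights $j$ and $1$, with $\lambda\ne0$ and
$(\alpha,\beta)\ne(0,0)$. By weights,
$F\in\sn{ac,ca,b^2,bc,cb,c^2,y^2}$. Adjusting $g$ by $Uf$, we may take
$G\in\sn{by,c^2,cy,y^2}$. Also $[b,c]\in R$, since in case (1) the
nonzero invariant $u^2g$ lies in $\sn{bc,cb}$.

We claim that $\alpha+\beta=0$. For this we may pass to the opposite
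algebra, so assume $g=ab-qba-G$. For the lexicographic order with
$a>b>y>c$, the normal words are the $c^iy^kb^la^m$. By the Hilbert
series they form a basis of $T$. Moving $a$ through $bc-cb$ gives
\begin{equation}
\label{E4.3.1}\tag{E4.3.1}
(q-1)^2b^3+Gc-qcG+qb(uG)-(uG)b=0.
\end{equation}
All terms but the first reduce to words beginning with $c$. So $q=1$,
as claimed, and the relations have the shape in Theorem
\ref{thm0.2}(3). Moving $y$ through $[b,c]$ and $[a,b]$ gives
\begin{gather}
\label{E4.3.2}\tag{E4.3.2}
(1-\lambda)\big((uF)c-b(u^2F)\big)=0,\\
\label{E4.3.3}\tag{E4.3.3}
yG-\lambda^2Gy=Fb-\lambda bF+\lambda a(uF)-(uF)a.
\end{gather}
If $j\ne0$, then $G\in P\ot P$ and $[a,c]=0$. We now reuse the letters
$\alpha,\beta$. In $T$ we have $F=\alpha ac+\beta\Omega$ if $j=2$, and
$F\in\sn{bc,c^2,y^2}$ otherwise.

Suppose $\lambda\ne1$. If $j=2$, adding a multiple of $c$ to $y$ makes
$\alpha=0$. The coefficient of $b^3$ in \eqref{E4.3.3} then gives
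$\beta=0$. If $j\ne2$, then \eqref{E4.3.2} shows that $bc$ does not
occur in $F$. A term $y^2$ requires $j=0$ and is removed by adding a
multiple of $y$ to $a$. A term $c^2$ requires $j=4$ and is excluded by
the coefficient of $c^2b$ in \eqref{E4.3.3}. So $F=0$, and
$yG=\lambda^2Gy$ gives (3a).

Suppose $\lambda=1$. If $j\ne0,2$, we have (3b). If $j=0$, write
$F=\rho y^2+\alpha bc$ and $G=\mu by+\e c^2$. For $\alpha=0$ this is
(3e). For $\alpha\ne0$, equation \eqref{E4.3.1} reads
$\mu\alpha c^3=0$, and then \eqref{E4.3.3} reads $2\rho\alpha c^2y=0$.
So $\mu=\rho=0$, which is (3b).

Finally let $\lambda=1$ and $j=2$. If $G=0$, we have (3c). Otherwise
$p=3$ by weights, and \eqref{E4.3.1} and \eqref{E4.3.3} read
$$[G,c]=0,\qquad[y,G]=2(\alpha+\beta)Gc,$$
where $[y,c]=\alpha c^2$. If $\alpha=0$, then $\beta=0$ and we have
(3b). If $\alpha\ne0$, the first equation gives $G=\e c^2$. Then
$[y,G]=2\alpha Gc$, so $\beta=0$ and we have (3d).
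\end{proof}

\begin{lemma}
\label{lem4.4}
If $j=1$, then $T$ is as in {\rm(3a)}, {\rm(3d)} or {\rm(3f)}.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem4.1} and \ref{lem4.2}, and the description of the
socle in the last proof, $R\cong M(3,1)^{\oplus2}$. So $h=1$. As
before, $R[1]$ contains an element $ya-\lambda ay-F$ with
$\lambda\ne0$, where now $F\in\sn{ab,ba,c^2}$ and $u^2F=0$.

If $p\ge5$, then $F=0$, and $u^3R=0$ gives a second generator
$[a,b]-\mu ay$. Moving $y$ through it yields $\mu(1-\lambda)=0$. This
is (3a) or, after rescaling $y$, (3f). From now on $p=3$.

Suppose first that $R[1]$ meets $\sn{ab,ba,c^2}$ nontrivially. Then
$[b,c]\in R$. Up to passing to the opposite algebra, the relation is
$ab-qba-\e c^2$, and \eqref{E4.3.1} reads
$(q-1)^2b^3+(1-q)\e c^3=0$. A nonzero binary cubic is a product of
linear forms, so $q=1$. Now $F=\alpha(ab+ba)+\beta c^2$ and
$uF=\alpha\Omega$. If $\lambda=1$, this is (3d). Otherwise
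\eqref{E4.3.2} and \eqref{E4.0.1} give $\alpha=0$, and \eqref{E4.3.3}
gives $\beta=0$. This is (3a).

In the remaining case $R[1]$ has a basis
$$f=\alpha ab+\beta ba+ay+\e c^2,\qquad
g=\alpha'ab+\beta'ba+ya+\e'c^2.$$
A nonzero invariant of weight $0$ in $R_3$ has the form
$u^2(f_1a)=u^2(af_2)$ with $f_1,f_2\in R[1]$. The terms containing $y$
show that $(f_1,f_2)$ is a multiple of $(f,g)$. The words $abc$, $cba$
and $ccc$ then give
$$\alpha'=-\beta,\qquad\beta'=\alpha-\beta,\qquad\e'=\e.$$
Hence $u^2f=(\beta-\alpha)[b,c]+cy$ and $u^2g=\alpha[b,c]+yc$. In
particular $\alpha\ne0$.

A nonzero invariant of weight $1$ in $R_3$ has the form
$$(ug_1)c-(u^2g_1)b+(u^2g_2)y=c(ug_3)-b(u^2g_3)+y(u^2g_4)$$
with $g_i\in R[1]$. The words containing $y$ twice give $g_2=\eta g$
and $g_4=\eta f$ for a scalar $\eta$. The words $byc$, $ybc$, $bcy$
give $g_1=\kappa f+\eta(\beta-\alpha)g$ and
$g_3=-\eta\alpha f-\kappa g$ for a scalar $\kappa$. Finally $acc$ and
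$cca$ give
$$\kappa\alpha=\eta\beta(\beta-\alpha),\qquad
\kappa(\alpha-\beta)=-\eta\alpha\beta.$$
Since $(\kappa,\eta)\ne(0,0)$, the determinant $\beta^2(2\alpha-\beta)$
vanishes. If $\beta=-\alpha$, then $f-g=[a,y]$, and rescaling $y$
gives (3f).

It remains to exclude $\beta=0$. Rescale so that $\alpha=1$, and put
$e=b+y$. The relations become
$$ae=ea=-\e c^2,\qquad ac=-be,\qquad ca=-eb,\qquad ce=bc,\qquad ec=cb,$$
where $\e\ne0$ since $T$ is a domain. The group $PSL_2(\mathbb Z)$ has
generators $s_1,s_2$ with $\Delta:=s_1s_2s_1=s_2s_1s_2$ and
$\Delta^2=1$. For $\rho^3=\e$, the assignment
$$a\mapsto-\rho^2s_1s_2\Delta,\qquad b\mapsto\rho s_1,\qquad
c\mapsto\Delta,\qquad e\mapsto\rho s_2$$
respects the six relations. It maps $T$ onto the group algebra,
because $\Delta$ and $s_1s_2$ have finite order and generate the
group. The group has exponential growth, which contradicts the
polynomial growth of $T$.
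\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $U$ act inner-faithfully on $T$. Since $\dim V=4$ and $uV\ne0$,
after a shift $V$ has one of the four stated shapes. For the first,
apply Theorem \ref{thm0.3}. The algebra $A/(z)$ is regular of
dimension two, so it has a single relation, of rank two. This gives
(1). Part (2) is Proposition \ref{pro3.2}, and part (3) follows from
Lemmas \ref{lem4.2}--\ref{lem4.4}. Part (4) follows from Theorem
\ref{thm0.4} and Lemma \ref{lem2.1}.

Conversely, each listed relation space is spanned by weight vectors
and is stable under $u$. So $U$ acts inner-faithfully, and it remains
to see that the algebras are noetherian, Koszul and AS regular.

In (1), choose a basis $y_1>y_2>z$ of $K$ for which $y_1^2$ does not
occur in $r$. The leading words for $A$ are $y_1y_2$, $y_1z$, $y_2z$.
The only overlap resolves because $\sigma$ is an automorphism. Thus
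$z$ is normal and regular, with a regular quotient of dimension two.
So $A$ is a noetherian Koszul AS regular domain, and Theorem
\ref{thm0.3} applies.

All the other algebras are iterated Ore extensions, as follows.

In (2a), adjoin $x$ to the skew polynomial ring on $z,y,t$. The
conditions for this are $(q^2-1)\phi=0$, $zL=qLz$ and $Lt=qtL$, and
they hold.

In (2b) and (2c), two generators act by derivations on the polynomial
ring in the other two. The overlaps resolve when these derivations
satisfy the remaining relation. For (2b) this was computed in
Proposition \ref{pro3.2}. For (2c), let $\partial$ be the Euler
derivation of $\Bbbk[y,t]$. Then $D_x=\eta y\partial$ and
$D_z=\eta t\partial$, so $[D_z,D_x]=0=yD_z-tD_x$. In both cases $x$ is
adjoined last.

In (3a), (3b), (3e) and (3f), adjoin $a$ to the iterated Ore extension
generated by $b,c,y$. In (3a) the conditions are $[G,c]=0$ and
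$yG=\lambda^2Gy$. In (3b), $c$ is central and the condition is
$[y,G]=[F,b]$, where both sides vanish. In (3e), $a$ acts by a
derivation on a polynomial ring. In (3f), the automorphism sends $b$
to $b+y$, and the condition is $(b+y)by=b^2y+by^2$ with $y$ central.

In (3c) and (3d), adjoin $y$ to the algebra with $c$ central and
$[a,b]=G$, using the derivation $(a,b,c)\mapsto(F,uF,u^2F)$. There is
no condition in (3c). In (3d), $u^2F$ is central and
$[F,b]+[a,uF]=2\e c(u^2F)$ for each of $F=ab+ba$, $c^2$, $ac$.

Finally, (4) is an Ore extension of $\Bbbk[b,c,d]$.
\end{proof}

\section{Comments and a project}
\label{sec5}

\begin{remark}
\label{rem5.1}
The data in Theorem \ref{thm0.3} are determined by the action, apart
from the choice of $x$. Replacing $x$ by $\kappa x+v$, with
$v\in A_1$ of the same weight, rescales the pair $(z,\delta)$ and adds
an inner $\sigma$-derivation to $\delta$. So these actions correspond
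bijectively, up to shift and equivariant isomorphism, to isomorphism
classes of triples $(A,z,\delta)$ modulo these two operations.
\end{remark}

The hypothesis $p>2$ cannot simply be dropped. When $p=2$ we have
$u^2(x^2)=0$, and the algebras in \cite[Theorem 0.5(8)--(10)]{CWZ}
have a relation containing $x^2$. So Theorem \ref{thm0.3} fails in
characteristic two. Adjoining a central variable to those algebras
shows that Theorem \ref{thm0.2} fails as well. The following part of
\cite[Project 5.2]{CWZ} is not settled here.

\begin{project}
\label{pro5.2}
Find the analogue of Theorem {\rm\ref{thm0.2}} in characteristic two.
\end{project}

\end{document}
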